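\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ic}{\mathbf{i}}
\newcommand{\id}{\mathbf{1}}

\title{An elementary proof of the risk bound for the estimation of the
fragmentation kernel from a stationary size distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimator of a cell division kernel that Hoang, Pham Ngoc,
Rivoirard and Tran build from a sample of the stationary size distribution.
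We give a short, self-contained proof of its quadratic risk bound and of its
consistency, including the fact that the Fourier transform in the denominator
never vanishes. The proof rests on one identity for the moments of the cell
size and one inequality for a ratio of empirical means. It uses neither
complex analysis nor exponential inequalities, needs no smoothness of the
kernel, and gives an explicit constant. It also shows that the denominator
always decays exponentially, so that the resulting rate is logarithmic.
\end{abstract}

\section{Introduction}

We study a population of cells that grow at speed $\alpha>0$ and split at rate
$R>0$. At each division, the daughters receive fractions $\Gamma$ and
$1-\Gamma$ of the size of the mother, where $\Gamma$ has a density $h$ on
$(0,1)$, symmetric about $1/2$. In a large population observed after a long
time, the sizes are approximately distributed according to a stationary density
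$N$. The statistical problem is to recover $h$ from an i.i.d.\ sample of $N$.

Hoang, Pham Ngoc, Rivoirard and Tran \cite{HPRT} pass to the logarithmic scale,
where $h$ and $N$ become densities $g$ and $M$, and estimate the Fourier
transform $g^*$ through a thresholded ratio with denominator an estimate of
$M^*$. Their main statistical result \cite[Theorem 2 and Corollary 1]{HPRT} is a
bias--variance bound for this estimator, with consistency as a consequence. Its
proof has three ingredients. Negative moments of $N$, up to order four, come
from a Gronwall argument. The absence of real zeros of $M^*$ comes from a
Carleman equation and a Cauchy integral, following Doumic, Escobedo and Tournus
\cite{DET}. The variance is split into three terms, controlled by the Rosenthal
inequality and by a version of Neumann's lemma \cite{Neumann}, proved with the
Bernstein inequality.

The density $N$ also belongs to another literature, since it is the law of the
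exponential functional of a compound Poisson process (Remark \ref{rem:exist}).
The integral equation \eqref{eq:integrated} and the recursion \eqref{eq:rec}
below are known there from Carmona, Petit and Yor \cite{CPY} and Maulik and Zwart
\cite{MZ}, and forms of both appear in \cite{HPRT}. The recursion is solved by an
infinite product in Guillemin, Robert and Zwart \cite[Proposition 7]{GRZ}, Hirsch
and Yor \cite{HY}, and, for complex arguments, Patie and Savov \cite{PS}; see
Minchev and Savov \cite{MS} for a survey. Our lower bound on $|M^*|$ can also be
read off the factorization of the exponential law due to Bertoin and Yor
\cite{BY}. We therefore claim no novelty for the facts about $N$ proved here. On
the statistical side, the closest work besides \cite{HPRT} is that of Belomestny
and Panov \cite{BP}, who use an unthresholded ratio of empirical Mellin
transforms and obtain logarithmic rates when the denominator is assumed to decay
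at most exponentially. Thresholded ratios are treated through Neumann's lemma in,
for example, Kappus \cite{Kappus}.

Our contribution is a complete proof that relies on none of these results and
takes about two pages. It has three steps.
\begin{enumerate}
\item Integrating the stationary equation once gives a recursion for the
moments. By Tonelli's theorem it holds before the moments are known to be
finite, and so it proves that they are.
\item The recursion is iterated towards high moments, as in the Bohr--Mollerup
argument of \cite{HY}. Under the law biased by $x^k$, the size has relative
variance at most $1/(k+1)$. This remark gives an explicit lower bound on $|M^*|$
and replaces all the complex analysis.
\item The ratio is estimated as a whole, after the classical centring of its
numerator. One deterministic inequality covers both sides of the threshold, and
second moments suffice to take its expectation.
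\end{enumerate}

Section \ref{sec:model} presents the stationary model, and Section
\ref{sec:estimation} the estimator and its risk. The proofs are in the Appendix.
Results of \cite{HPRT} are numbered as in its arXiv version.

\paragraph{Notation:}
We write $f^*(\xi)=\int_\R f(u)e^{\ic u\xi}du$ for the Fourier transform,
extended as usual to $\mathbb{L}^2(\R)$, $\|\cdot\|_2$ for the norm of
$\mathbb{L}^2(\R)$, and $\star$ for convolution. Throughout, $\lambda=2R/\alpha$.
The function $\pi\xi/\sinh(\pi\xi)$ takes the value $1$ at $\xi=0$.

\section{Stationary model}\label{sec:model}

Extend $h$ by zero outside $(0,1)$. The stationary density is the locally
absolutely continuous probability density $N$ on $[0,\infty)$ that satisfies
\begin{equation}\label{eq:stat}
N'(x)+\lambda N(x)=\lambda\int_0^\infty N(y)\,h\Big(\frac xy\Big)\frac{dy}{y}
\quad\text{a.e.},\qquad N(0)=0 .
\end{equation}
Let $X$ and $\Gamma$ be independent, with densities $N$ and $h$. The integral in
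\eqref{eq:stat} is then the density of $\Gamma X$.

\begin{remark}\label{rem:exist}
Such an $N$ exists and is unique. By variation of constants, \eqref{eq:stat}
says that $X$ has the law of $E+\Gamma X$, where $E$ is an independent
exponential variable of rate $\lambda$. With independent copies $E_j,\Gamma_j$,
the series $\sum_{j\ge1}\Gamma_1\cdots\Gamma_{j-1}E_j$ has finite mean and
satisfies this identity in law. Conversely, iterating the identity shows that
any solution has the law of the series, because
$\Gamma_1\cdots\Gamma_k\to0$ almost surely.
\end{remark}

The following condition is in force from now on.

\begin{assumption}\label{ass}
The density $h$ is square integrable and
$\displaystyle\kappa:=\int_0^1\Big(\frac1u-1\Big)h(u)\,du<\infty$.
\end{assumption}

Assumption 1 of \cite{HPRT} asks that $h$ be of class $\mathcal{C}^\beta$ on
$[0,1]$ with $\beta>3$, and that $h$ and at least its first two derivatives
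vanish at $0$. Then $h(u)/u$ is bounded, so Assumption \ref{ass} holds. The
$\mathrm{Beta}(2,2)$ density simulated in \cite{HPRT} satisfies our assumption,
with $\kappa=2$, but not theirs.

Set $m(s)=\E[X^s]$ and $\varphi(s)=\E[\Gamma^s]$. The next proposition is proved
in Appendix \ref{app:moments}.

\begin{proposition}\label{prop:moments}
We have $m(-2)\le\lambda^2\kappa^2$. For every integer $k\ge0$ and every
$\xi\in\R$, the moment $m(k)$ is finite and
\begin{equation}\label{eq:rec}
s\,m(s-1)=\lambda\big(1-\varphi(s)\big)\,m(s),\qquad s=k+\ic\xi .
\end{equation}
\end{proposition}

\section{Estimation of the division kernel}\label{sec:estimation}

\subsection{Estimation procedure}

We observe independent copies $X_1,\dots,X_n$ of $X$. The variables $\log\Gamma$
and $\log X$ have densities $g(u)=e^uh(e^u)$ and $M(u)=e^uN(e^u)$, so that
\[
g^*(\xi)=\varphi(\ic\xi),\qquad M^*(\xi)=m(\ic\xi),\qquad
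\|g\|_2^2=\int_0^1xh(x)^2dx<\infty .
\]
For $k=0$, Equation \eqref{eq:rec} reads
\begin{equation}\label{eq:ratio}
-\frac{\ic\xi}{\lambda}\,\E\big[X^{\ic\xi-1}\big]=\big(g^*(\xi)-1\big)M^*(\xi).
\end{equation}
Solving for $g^*$ requires a division by $M^*$, which the following result
justifies (see Appendix \ref{app:M} for the proof).

\begin{proposition}\label{prop:M}
For every $\xi\in\R$,
\begin{equation}\label{eq:M}
\frac{\pi\xi}{\sinh(\pi\xi)}\le|M^*(\xi)|^2\le
e^{8\kappa}\,\frac{\pi\xi}{\sinh(\pi\xi)} .
\end{equation}
In particular, $M^*$ has no real zero.
\end{proposition}

Only the lower bound is needed for the risk bound and for consistency. Let
$K_\ell(x)=\sin(x/\ell)/(\pi x)$ for $\ell>0$, so that
$K_\ell^*=\id_{[-1/\ell,1/\ell]}$, and let
\[
\widehat{M_n^*}(\xi)=\frac1n\sum_{j=1}^nX_j^{\ic\xi},\qquad
\widehat{D_n^*}(\xi)=-\frac{\ic\xi}{n}\sum_{j=1}^nX_j^{\ic\xi-1}.
\]

\begin{definition}[\cite{HPRT}]
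The estimator $\hat g_{n,\ell}$ is the inverse Fourier transform of
\begin{equation}\label{eq:estimator}
\hat g_{n,\ell}^*(\xi)=K_\ell^*(\xi)\left(1+
\frac{\widehat{D_n^*}(\xi)}{\lambda\,\widehat{M_n^*}(\xi)}\,
\id_{\{|\widehat{M_n^*}(\xi)|\ge n^{-1/2}\}}\right),
\end{equation}
where the last term is zero when the indicator is. The estimator of $h$ is
$\hat h_{n,\ell}(x)=x^{-1}\hat g_{n,\ell}(\log x)$ for $x\in(0,1)$.
\end{definition}

We measure the error of $\hat g_{n,\ell}$ on the whole line. The bounds below
hold a fortiori on $\R_-$, and hence for $\hat h_{n,\ell}$, since
$\int_0^1|\hat h_{n,\ell}-h|^2x\,dx=\int_{\R_-}|\hat g_{n,\ell}-g|^2du$.

\subsection{Study of the quadratic risk}

\begin{theorem}\label{th:main}
Under Assumption \ref{ass}, for all $n\ge1$ and $\ell>0$,
\begin{align}
\E\big[\|\hat g_{n,\ell}-g\|_2^2\big]
&\le\|K_\ell\star g-g\|_2^2+\frac{8\kappa^2}{n}
\Big\|\frac{K_\ell^*(\xi)\,\xi}{M^*(\xi)}\Big\|_2^2\label{eq:main}\\
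&\le\|K_\ell\star g-g\|_2^2+\frac{\kappa^2e^{\pi/\ell}}{n\ell}.\label{eq:explicit}
\end{align}
\end{theorem}

Theorem 2 of \cite{HPRT} is the bound $\|K_\ell\star g-g\|_2^2+CS(\ell)/n$, for
some finite constant $C$ and
\[
S(\ell)=\Big\|\frac{K_\ell^*(\xi)\,\xi}{M^*(\xi)}\Big\|_2^2
+\Big\|\frac{K_\ell^*(\xi)}{M^*(\xi)}\Big\|_2^2 .
\]
It thus follows from \eqref{eq:main}, with $C=8\kappa^2$, and $S(\ell)$ is finite
by Proposition \ref{prop:M}. Part (i) of the next statement is Corollary 1 of
\cite{HPRT}. The proofs of the theorem and of the corollary are in Appendix
\ref{app:main}.

\begin{corollary}\label{cor}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item[(i)] If $\ell=\ell(n)\to0$ and $S(\ell)/n\to0$, then
$\E\big[\|\hat g_{n,\ell}-g\|_2^2\big]\to0$.
\item[(ii)] The bandwidth $\ell=2\pi/\log n$ gives a consistent estimator for
every $h$. If moreover $\int|g^*(\xi)|^2(1+\xi^2)^\beta d\xi\le L^2$ for some
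$\beta>0$, its risk is $O\big((\log n)^{-2\beta}\big)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Proposition 7 of \cite{HPRT} derives a polynomial rate under the additional
hypothesis that $|M^*(\xi)|$ is asymptotic to a positive multiple of a negative
power of $|\xi|$. By the upper bound in \eqref{eq:M}, no admissible kernel
satisfies this hypothesis. Corollary \ref{cor}(ii) gives a rate that needs no
hypothesis on $M^*$.
\end{remark}

\section{Conclusion}

The risk bound of \cite{HPRT} requires no smoothness of the division kernel, and
its constant depends on $h$ only through $\E[1/\Gamma]$. The exponential decay of
$M^*$ places the problem among the severely ill-posed ones, as in the exponential
case of \cite{BP}. We have not proved that the logarithmic rate is optimal over
symmetric kernels. As in \cite{HPRT}, the sample is drawn exactly from $N$; the
limit theorems that motivate this model play no part in the risk bound and are
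not revisited here.

\appendix
\bigskip\bigskip
\noindent{\LARGE\bf Appendix}

\section{Proof of Proposition \ref{prop:moments}}\label{app:moments}

Integrate \eqref{eq:stat} over $[0,x]$. Since $N(0)=0$ and $\Gamma X\le X$,
\begin{equation}\label{eq:integrated}
N(x)=\lambda\big(\Pb(\Gamma X\le x)-\Pb(X\le x)\big)
=\lambda\,\Pb(\Gamma X\le x<X).
\end{equation}
Multiply by $x^{s-1}$, integrate, and substitute $x=Xu$. By independence,
\begin{equation}\label{eq:tonelli}
m(s-1)=\lambda\,\E\int_{\Gamma X}^Xx^{s-1}dx=\lambda\,c(s)\,m(s),
\qquad\text{where }c(s)=\E\int_\Gamma^1u^{s-1}du .
\end{equation}
For real $s$, this holds in $(0,\infty]$ by Tonelli's theorem. For $s\ge-1$ we
have $0<c(s)\le c(-1)=\kappa$. Starting from $m(0)=1$, we obtain
$m(-1)\le\lambda\kappa$ and $m(-2)\le\lambda^2\kappa^2$, and by induction
$m(k)<\infty$ for all integers $k\ge0$. Fubini's theorem now gives
\eqref{eq:tonelli} for $s=k+\ic\xi$. This is \eqref{eq:rec}, because
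$s\,c(s)=1-\varphi(s)$.\qed

\section{Proof of Proposition \ref{prop:M}}\label{app:M}

Fix $\xi$ and put $\rho_k=|m(k+\ic\xi)|/m(k)$ for $k\ge0$, so that
$\rho_0=|M^*(\xi)|$.

\medskip
\noindent\textit{Step 1: $\rho_k\to1$.}
Let $V_k$ have density $x^kN(x)/m(k)$ and let $W_k=V_k/\E[V_k]$. Then
$\E[W_k]=1$ and $\rho_k=|\E[W_k^{\ic\xi}]|$. By \eqref{eq:rec}, and since
$\varphi$ decreases on $\R_+$,
\[
\E[W_k^2]=\frac{m(k)\,m(k+2)}{m(k+1)^2}
=\frac{k+2}{k+1}\cdot\frac{1-\varphi(k+1)}{1-\varphi(k+2)}\le1+\frac1{k+1}.
\]
Hence $W_k\to1$ in probability, and $\rho_k\to1$ by bounded convergence.

\medskip
\noindent\textit{Step 2: iteration.}
For $k\ge1$, divide \eqref{eq:rec} at $s=k+\ic\xi$ by \eqref{eq:rec} at $s=k$ and
take moduli:
\[
\rho_{k-1}=\Big(1+\frac{\xi^2}{k^2}\Big)^{-1/2}t_k\,\rho_k,
\qquad\text{where }t_k=\frac{|1-\varphi(k+\ic\xi)|}{1-\varphi(k)} .
\]
Since $|\varphi(k+\ic\xi)|\le\varphi(k)$, we have $t_k\ge1$. Iterating, and using
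Step 1 and Euler's product
$\prod_{k\ge1}(1+\xi^2/k^2)=\sinh(\pi\xi)/(\pi\xi)$, we get
\[
|M^*(\xi)|^2=\frac{\pi\xi}{\sinh(\pi\xi)}\prod_{k\ge1}t_k^2
\ \ge\ \frac{\pi\xi}{\sinh(\pi\xi)} .
\]
For the upper bound, the symmetry of $h$ gives $\varphi(k)\le\varphi(1)=1/2$ and
$\sum_{k\ge1}\varphi(k)=\E[\Gamma/(1-\Gamma)]=\kappa$. Thus
$t_k\le(1+\varphi(k))/(1-\varphi(k))\le1+4\varphi(k)$, and
$\prod_kt_k^2\le e^{8\kappa}$.\qed

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor}}\label{app:main}

We use the following inequality for a thresholded ratio, proved in Appendix
\ref{app:lemma}.

\begin{lemma}\label{lem}
Let $(Y_j,Z_j)_{1\le j\le n}$ be i.i.d.\ pairs of complex random variables with
$\E|Y_1|^2<\infty$ and $|Z_1|\le1$. Let $\mu=\E[Z_1]$ and suppose that
$\E[Y_1]=q\mu$ for some $q\in\mathbb{C}$. Write $\widehat Y,\widehat Z$ for the
empirical means, and set $\hat q=\widehat Y/\widehat Z$ if
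$|\widehat Z|\ge n^{-1/2}$ and $\hat q=0$ otherwise. Then
\[
n|\mu|^2\,\E|\hat q-q|^2\le10\,\E|Y_1-qZ_1|^2+4|q|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $\xi\in[-1/\ell,1/\ell]$. By \eqref{eq:ratio} and Proposition
\ref{prop:moments}, the lemma applies to
\[
Y_j=-\frac{\ic\xi}{\lambda}X_j^{\ic\xi-1},\qquad Z_j=X_j^{\ic\xi},\qquad
\mu=M^*(\xi),\qquad q=g^*(\xi)-1,
\]
and $\hat q-q=\hat g_{n,\ell}^*(\xi)-g^*(\xi)$ by \eqref{eq:estimator}. We have
\[
|q|\le|\xi|\,\E[\log(1/\Gamma)]\le\kappa|\xi|,\qquad
\E|Y_1|^2=\frac{\xi^2m(-2)}{\lambda^2}\le\kappa^2\xi^2 .
\]
So $\E|Y_1-qZ_1|^2\le4\kappa^2\xi^2$. As $M^*(\xi)\ne0$, the lemma yields
\[
\E\big|\hat g_{n,\ell}^*(\xi)-g^*(\xi)\big|^2
\le\frac{44\,\kappa^2\xi^2}{n\,|M^*(\xi)|^2}.
\]
By Plancherel's identity,
\[
\|\hat g_{n,\ell}-g\|_2^2=\frac1{2\pi}\int_{|\xi|>1/\ell}|g^*|^2d\xi
+\frac1{2\pi}\int_{|\xi|\le1/\ell}|\hat g_{n,\ell}^*-g^*|^2d\xi ,
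\]
and the first term equals $\|K_\ell\star g-g\|_2^2$. Taking expectations gives
\eqref{eq:main}, since $44/(2\pi)<8$. Finally, Proposition \ref{prop:M} gives
\[
\int_{|\xi|\le1/\ell}\frac{\xi^2\,d\xi}{|M^*(\xi)|^2}
\le\frac2\pi\int_0^{1/\ell}\xi\sinh(\pi\xi)\,d\xi
\le\frac{e^{\pi/\ell}}{\pi^2\ell},
\]
and \eqref{eq:explicit} follows because $8<\pi^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bias term $(2\pi)^{-1}\int_{|\xi|>1/\ell}|g^*|^2$ tends to $0$ with $\ell$,
since $g\in\mathbb{L}^2(\R)$. With \eqref{eq:main}, this proves (i). For
$\ell=2\pi/\log n$, the last term of \eqref{eq:explicit} equals
$\kappa^2\log n/(2\pi\sqrt n)$. Under the Sobolev condition the bias term is at
most $L^2\ell^{2\beta}/(2\pi)$. This proves (ii).
\end{proof}

\section{Proof of Lemma \ref{lem}}\label{app:lemma}

The variables $a_j=Y_j-qZ_j$ and $b_j=Z_j-\mu$ are centred, with $|b_j|\le2$ and
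$\E|b_j|^2\le1$. Put $\sigma^2=\E|a_1|^2$ and
\[
A=\frac1{\sqrt n}\sum_{j}a_j,\qquad B=\frac1{\sqrt n}\sum_{j}b_j,\qquad
\tau=\max\big(|\widehat Z|,n^{-1/2}\big).
\]
As in Neumann's argument \cite{Neumann}, we compare $\mu$ with its estimate:
$|\mu|\le|\widehat Z|+n^{-1/2}|B|\le\tau(1+|B|)$. Moreover,
$\sqrt n\,\tau|\hat q-q|$ equals $|A|$ if $|\widehat Z|\ge n^{-1/2}$, and $|q|$
otherwise. In both cases,
\begin{equation}\label{eq:pointwise}
n|\mu|^2|\hat q-q|^2\le2\big(|A|^2+|q|^2\big)\big(1+|B|^2\big).
\end{equation}
We have $\E|A|^2=\sigma^2$, $\E|B|^2\le1$ and
\[
\E\big[|A|^2|B|^2\big]=\frac1{n^2}\sum_{j,k,l,r}
\E\big[a_j\overline{a_k}\,b_l\overline{b_r}\big].
\]
A term of this sum vanishes if some index occurs exactly once. Each of the $n$
terms with four equal indices is at most $4\sigma^2$. Each of the $3n(n-1)$ terms
with two distinct pairs of indices has modulus at most $\sigma^2$, by
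independence and the Cauchy--Schwarz inequality. Hence
$\E[|A|^2|B|^2]\le(3+1/n)\sigma^2\le4\sigma^2$, and the right-hand side of
\eqref{eq:pointwise} has expectation at most $2(5\sigma^2+2|q|^2)$.\qed

\end{document}
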